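\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{definition}[problem]{Definition}
\theoremstyle{definition}
\newtheorem{openquestion}[problem]{Open Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}

\title{Solvability modulo every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a system of polynomial equations with integer coefficients, does it have a solution modulo every prime?
Ax proved in 1967 that this question is decidable.
We show that it is co-NEXPTIME-hard, already for quadratic systems with finitely many complex solutions.
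Under the generalized Riemann hypothesis it is co-NEXPTIME-complete, and the least prime without a solution is doubly exponential in the worst case.
When the bit length of the primes is bounded by a number given in binary, we obtain co-NEXPTIME-completeness without any hypothesis.
When a single prime $p$ is specified, we give a Las Vegas algorithm that is polynomial in $\log p$ and singly exponential in the number of variables, improving the doubly exponential bound of Huang and Wong.
Finally, the lower bound extends to solvability modulo every integer and to solvability in every completion of $\Q$.
\end{abstract}

\section{Introduction}

The solvability problem for a system $F$ of polynomials $f_1,\ldots,f_s\in\Z[x_1,\ldots,x_n]$ asks whether they have a common zero.
Its difficulty depends on where the zero is sought.
Over $\Z$ this is Hilbert's tenth problem, which is undecidable.
Over a given prime field $\F_p$ it is NP-complete.
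Over $\mathbb{C}$ it is equivalent to solvability modulo infinitely many primes, and it lies in AM if the generalized Riemann hypothesis for Dedekind zeta functions (GRH) holds \cite{Koiran}.

Ax \cite{Ax67} proved that one can also decide whether $F$ is solvable modulo \emph{every} prime, and he went on to decide the whole first-order theory of finite fields \cite{Ax68}.
Fried and Sacerdote \cite{FS} gave a primitive recursive procedure.
Lower bounds for the full theory, where quantifiers may alternate, are due to Benedikt and Hrushovski \cite{BH}.
As far as we know, the complexity of Ax's original problem has remained open.
It is plainly NP-hard, but we are not aware of an earlier lower bound beyond the polynomial hierarchy.

We consider this problem together with two restrictions of it.

\begin{problem}[All-prime solvability]\label{pbm:all}
Given a system $F$ over $\Z$, does it have a solution in $\F_p^n$ for every prime $p$?
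\end{problem}

\begin{problem}[Bounded-prime solvability]\label{pbm:bounded}
Given a system $F$ over $\Z$ and an integer $\ell$ in binary, does $F$ have a solution in $\F_p^n$ for every prime $p<2^\ell$?
\end{problem}

\begin{problem}[Specified-prime solvability]\label{pbm:specified}
Given a prime $p$ and a system $F$ over $\F_p$, does $F$ have a solution in $\F_p^n$?
\end{problem}

When the answer to Problem~\ref{pbm:all} is negative, we also ask how far one has to search for a prime that shows it.

\begin{definition}
An \emph{obstruction} for $F$ is a prime modulo which $F$ has no solution.
The least one, if there is any, is the \emph{minimal obstruction}.
\end{definition}

\subsection{Motivation}

\subsubsection*{Local conditions.}
The usual first attempt to refute a Diophantine equation is to find a modulus, or a completion of $\Q$, in which it has no solution.
This test is decidable, and it is commonly treated as the easy step in the study of integral and rational points.
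Our results show unconditionally that it has no polynomial-time algorithm.

\subsubsection*{Equations over large prime fields.}
Exhaustive search solves Problem~\ref{pbm:specified} in about $p^n$ steps, which is useless when $p$ is large.
For $s$ equations of degree $d\ge2$, Huang and Wong \cite{HW} gave a randomized algorithm with running time $d^{n^{O(n)}}(s\log p)^{O(1)}$, and Kayal \cite{Kayal} gave a deterministic polynomial-time algorithm for every fixed $n$.
Over the real and the complex numbers, singly exponential algorithms have long been known.
It is natural to ask for one over $\F_p$, and we need one to match our lower bound.

\subsection{Contribution}

Section~\ref{sec:specified} treats a specified prime.
We solve Problem~\ref{pbm:specified} in expected time $(d+1)^{O(n^4)}(s\log p)^{O(1)}$.
The classical method passes from a variety to the intersection of its conjugate components, up to $n$ times, and each round may square the degree.
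We avoid this recursion.
We show that a differential operator that annihilates certain rational functions with denominator $f_1\cdots f_s$ also annihilates, in a suitable sense, the counting measure of the solution set.
The coefficients of such operators then locate solutions in one step.

Section~\ref{sec:bounded} shows that Problem~\ref{pbm:bounded} is co-NEXPTIME-complete.
The idea of the reduction comes from the proof by Gawrychowski, Lange, Rampersad, Shallit, and Szyku{\l}a \cite{GLRSS} that existential length universality for NFAs is NEXPTIME-hard.
There, one doubly exponential integer stores an exponentially long witness in its residues modulo exponentially many primes.
A small existential formula guesses a few of these primes and checks that the residues exhibit an error.
The witness is correct exactly when the formula fails.
For them the integer is the length of a word.
For us it is the characteristic of the field, and the equations read its residues through quadratic reciprocity.
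Chinese remainder encodings of truth assignments go back to Stockmeyer and Meyer \cite{SM}, and power residues were used to encode finite sets by Duret \cite{Duret}.
A recent NEXPTIME-hardness result of a different kind, for linear arithmetic with divisibility, appears in \cite{BCP}.

Section~\ref{sec:all} turns to all primes.
Following Ax, we describe the large obstructions by Frobenius classes, now with bounds supplied by Section~\ref{sec:specified}.
Under GRH, the minimal obstruction is doubly exponential in the worst case, and Problem~\ref{pbm:all} is co-NEXPTIME-complete.
Hardness needs no hypothesis.
The matching upper bound uses GRH once, for the least prime in the Chebotarev theorem; without GRH we lose one exponential.

Section~\ref{sec:composite} carries the lower bound over to composite moduli and completions.
Table~\ref{tab:summary} collects the bounds.

\begin{table}[htb]\centering\small\renewcommand{\arraystretch}{1.2}
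\caption{Complexity of solvability in a family of rings.}\label{tab:summary}
\begin{tabular}{|l|c|c|c|}\hline
\textbf{Solvable in} & \textbf{Hard for} & \textbf{Upper bound} & \textbf{Under GRH}\\\hline
$\F_p$ for all $p<2^\ell$ (Problem~\ref{pbm:bounded}) & co-NEXPTIME & co-NEXPTIME & co-NEXPTIME\\\hline
$\F_p$ for all $p$ (Problem~\ref{pbm:all}) & co-NEXPTIME & co-2NEXPTIME & co-NEXPTIME\\\hline
$\F_p$ for all but finitely many $p$ & co-NEXPTIME & co-2NEXPTIME & co-NEXPTIME\\\hline
$\Z/M\Z$ for all $M\ge1$ & co-NEXPTIME & \multicolumn{2}{c|}{decidable \cite{Ax67,Ax68}}\\\hline
\end{tabular}
\end{table}

Polynomials over $\Z$ may be given as lists of monomials or as arithmetic circuits, with all numbers in binary.
We write $\|F\|\ge2$ for the length of the input.
The choice of representation does not matter, for the following standard reason.

\begin{lemma}\label{lem:quadratic}
From a system over $\Z$ one can compute in polynomial time a system of degree at most $2$ whose solutions, in every commutative ring, are in bijection with those of the given system.
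\end{lemma}
\begin{proof}
Write the polynomials as circuits, using repeated squaring for powers.
For each gate, add a variable and the equation that defines its value.
Then equate the outputs to zero.
\end{proof}

\section{The case where the prime is specified}\label{sec:specified}

A \emph{Las Vegas} algorithm is a randomized algorithm whose answer is always correct.

\begin{theorem}\label{thm:specified}
Specified-prime solvability (Problem~\ref{pbm:specified}) for $s$ polynomials of degree at most $d$ in $n$ variables has a Las Vegas algorithm with expected running time $(d+1)^{O(n^4)}(s\log p)^{O(1)}$.
\end{theorem}

We will attach a polynomial $H_I$ to every proper subset $I$ of the variables.
For large $p$, the system will be solvable exactly when some $H_I$ has an absolutely irreducible factor of a certain kind.
Section~\ref{sec:all} needs the same construction over the integers, so let $R$ be either $\Z$ or $\F_p$.

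Let $n,s\ge1$, let $f_1,\ldots,f_s\in R[x_1,\ldots,x_n]$ be nonzero, and put $f=f_1\cdots f_s$.
Fix an integer $\delta\ge\max(s,\deg f)$, and set
\[
r=(n+1)(\delta+1)^{2n},\qquad N=(r+1)^n,\qquad D=4\delta nrN .
\]
Thus $D=(\delta+1)^{O(n^2)}$.
For $I\subsetneq\{1,\ldots,n\}$, we write $J$ for its complement, $k=|I|$, $y=(x_i)_{i\in I}$, and $z=(x_j)_{j\in J}$.
We use multi-index notation, and $|u|$ is the sum of the entries of $u$.

\subsection{Annihilators}

\begin{definition}
Let $j\in J$.
An \emph{$(I,j)$-annihilator} is an operator
\[
P=\sum_{\alpha\in\N^J}c_\alpha(y,x_j)\,\partial_z^\alpha
\]
with coefficients $c_\alpha\in R[y,x_j]$, not all zero, such that $\deg c_\alpha+|\alpha|\le r$ whenever $c_\alpha\ne0$, and
\[
P(x^u/f)=0\quad\text{for all }u\in\N^n\text{ with }|u|\le\delta .
\]
A \emph{top coefficient} of $P$ is a nonzero $c_\alpha$ for which $|\alpha|$ is largest.
\end{definition}

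The operator differentiates in all the variables $z$, but its coefficients depend on only one of them.
Its existence follows from a dimension count familiar from the work of Bernstein \cite{Bernstein} and Lipshitz \cite{Lipshitz}.

\begin{lemma}\label{lem:annihilator}
For every $I$ and every $j\in J$ there is an $(I,j)$-annihilator.
\end{lemma}
\begin{proof}
Regard the coefficients of the polynomials $c_\alpha$ as unknowns.
They correspond to the monomials of degree at most $r$ in $|I|+1+|J|=n+1$ symbols, so their number is
\[
\binom{n+r+1}{n+1}=\frac{n+r+1}{n+1}\binom{n+r}{n}>(\delta+1)^{2n}\binom{n+r}{n}.
\]
For $|u|\le\delta$, the expression $f^{r+1}P(x^u/f)$ is a polynomial of degree at most $\delta+r\delta+r=(\delta+1)(r+1)-1$.
Its vanishing amounts to at most
\[
\prod_{i=1}^n\frac{(\delta+1)(r+1)-1+i}{i}\le\prod_{i=1}^n\frac{(\delta+1)(r+i)}{i}=(\delta+1)^n\binom{n+r}{n}
\]
homogeneous linear equations over $R$.
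There are at most $(\delta+1)^n$ choices of $u$, so the unknowns outnumber the equations.
\end{proof}

\subsection{Thin fibers}

In this subsection $R=\F_p$ and $p>20D^5$.
Let $S\subseteq\F_p^n$ be the set of solutions.
The \emph{fiber} over $\eta\in\F_p^I$ is
\[
S_\eta=\{\zeta\in\F_p^J : (\eta,\zeta)\in S\}.
\]
For an $(I,j)$-annihilator $P$ and a polynomial $g\in\F_p[z]$, define the adjoint
\[
P_\eta^*g=\sum_\alpha(-1)^{|\alpha|}\,\partial_z^\alpha\bigl(c_\alpha(\eta,x_j)\,g\bigr).
\]
The next lemma connects annihilators with rational points.
Its proof combines integration by parts with the power sums of the Chevalley--Warning theorem, arranged as in Dwork's trace formula \cite{Dwork}.

\begin{lemma}\label{lem:sum}
If $\deg g\le p-r$, then $\sum_{\zeta\in S_\eta}(P_\eta^*g)(\zeta)=0$.
\end{lemma}
\begin{proof}
For $A\subseteq\{1,\ldots,s\}$, let $f_A=\prod_{i\in A}f_i$.
The indicator function of $S$ is
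\[
\prod_{i=1}^s\bigl(1-f_i^{p-1}\bigr)=\sum_A(-1)^{|A|}f_A^{p-1}.
\]
Fix $A$, and put $e=\deg f_A$, $h=f_A(\eta,z)^{p-1}$, and $G=h\cdot P_\eta^*g$.
It suffices to prove that the values of $G$ on $\F_p^J$ sum to zero.

For $u\in\N^J$, let $\tau_u$ be the linear functional on $\F_p[z]$ that extracts the coefficient of $\prod_{i\in J}x_i^{pu_i+p-1}$.
The sum $\sum_{\xi\in\F_p}\xi^m$ equals $-1$ when $m$ is a positive multiple of $p-1$, and it equals $0$ for every other $m\ge0$.
The coefficient of $\prod_{i\in J}x_i^{(p-1)(u_i+1)}$ in $G$ is $\tau_u(z^uG)$.
Hence
\begin{equation}\label{eq:trace}
\sum_{\zeta\in\F_p^J}G(\zeta)=(-1)^{|J|}\sum_{u\in\N^J}\tau_u(z^uG).
\end{equation}
We have $\deg G\le e(p-1)+p<(e+2)(p-1)$ and $J\ne\emptyset$.
So the terms with $|u|>e$ vanish.

Now let $|u|\le e$.
Then $z^u/f_A$ can be written with denominator $f$ and a numerator of degree at most $\delta$, so $P$ annihilates it.
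Derivations commute with multiplication by $p$'th powers, and therefore
\[
P\bigl(z^uf_A^{p-1}\bigr)=f_A^p\,P(z^u/f_A)=0 .
\]
Since $P$ does not differentiate in $y$, we may substitute $y=\eta$ in this polynomial identity.
This gives $P_\eta(z^uh)=0$, where $P_\eta$ is $P$ with $y=\eta$.

The functional $\tau_u$ vanishes on every partial derivative, because an exponent $pu_i+p-1$ arises from differentiation only with the factor $pu_i+p=0$.
So we can integrate by parts:
\[
\tau_u(z^uG)=\tau_u\bigl(z^uh\cdot P_\eta^*g\bigr)=\tau_u\bigl(g\cdot P_\eta(z^uh)\bigr)=0 .
\]
Thus every term on the right of \eqref{eq:trace} is zero.
\end{proof}

For $i\in J$, let $S_{\eta,i}=\{\zeta_i:\zeta\in S_\eta\}$.
We call the fiber $S_\eta$ \emph{thin} if
\[
\sum_{i\in J}|S_{\eta,i}|\le\frac{p}{2(r+1)} .
\]
In a thin fiber, each point can be separated from the others by a polynomial to which Lemma~\ref{lem:sum} applies.

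\begin{lemma}\label{lem:thin}
Let $c_\alpha$ be a top coefficient of an $(I,j)$-annihilator.
If $S_\eta$ is thin, then $c_\alpha(\eta,\zeta_j)=0$ for every $\zeta\in S_\eta$.
\end{lemma}
\begin{proof}
Fix $\zeta\in S_\eta$, and let
\[
w=\prod_{i\in J}\ \prod_{\xi\in S_{\eta,i}\setminus\{\zeta_i\}}(x_i-\xi)^{r+1},\qquad g=(z-\zeta)^\alpha\,w .
\]
Then $\deg g\le r+p/2\le p-r$.
At every other point of $S_\eta$, the polynomial $g$ vanishes to order more than $r$, so $P_\eta^*g$ vanishes there.

If $c_\beta\ne0$ and $\beta\ne\alpha$, then $|\beta|\le|\alpha|$ forces $\beta_i<\alpha_i$ for some $i$.
The term of $P_\eta^*g$ indexed by $\beta$ then vanishes at $\zeta$.
So Lemma~\ref{lem:sum} reduces to
\[
(-1)^{|\alpha|}\,\alpha!\;c_\alpha(\eta,\zeta_j)\,w(\zeta)=0 .
\]
Here $w(\zeta)\ne0$, and $\alpha!\ne0$ in $\F_p$ because $|\alpha|\le r<p$.
\end{proof}

\begin{lemma}\label{lem:many}
If $S\ne\emptyset$, then for some $I\subsetneq\{1,\ldots,n\}$ there are at least $p^k/(2D^2)$ points $\eta\in\F_p^I$ whose fiber is nonempty and thin.
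\end{lemma}
\begin{proof}
Let $\kappa=p/(4n(r+1))$.
Since $4n\le r+1$, we have $(4n(r+1))^n\le N^2\le D^2$.
Write $\pi_I$ for the projection onto the coordinates in $I$.
Among all subsets of $\{1,\ldots,n\}$, choose $I$ to maximize $|\pi_I(S)|/\kappa^{|I|}$.
Comparison with the empty set gives
\[
|\pi_I(S)|\ge\kappa^k\ge p^k/D^2 .
\]
As $f_1\ne0$, we have $|S|\le\delta p^{n-1}<p^n/D^2$, so $I$ is a proper subset.
Comparison with the sets $I\cup\{i\}$ gives
\[
\sum_{\eta\in\pi_I(S)}\sum_{i\in J}|S_{\eta,i}|=\sum_{i\in J}|\pi_{I\cup\{i\}}(S)|\le n\kappa\,|\pi_I(S)| .
\]
Hence, for at least half of the points $\eta\in\pi_I(S)$, the inner sum is at most $2n\kappa=p/(2(r+1))$.
\end{proof}

\subsection{Reduction to hypersurfaces}\label{subsec:hypersurfaces}

Let $R$ again be $\Z$ or $\F_p$, and fix $I$.
For each $j\in J$, choose an $(I,j)$-annihilator and a top coefficient of it.
Let $C_j(y,x_j)$ be this coefficient multiplied by $x_j$.
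Its degree $d_j$ in $x_j$ satisfies $1\le d_j\le r+1$.
Let $a(y)$ be the product, over $j\in J$, of the leading coefficients of the $C_j$ in $x_j$.

Suppose that $\eta$ has coordinates in an algebraically closed field containing $R$, and that $a(\eta)\ne0$.
The \emph{grid} $\Gamma_\eta$ is the Cartesian product of the multisets of roots of the polynomials $C_j(\eta,x_j)$.
It has $N'=\prod_{j}d_j\le N$ elements.
Let $\Gamma_\eta^0$ be the submultiset of those $\zeta$ that satisfy $f_i(\eta,\zeta)=0$ for all $i$.
We describe $\Gamma^0_\eta$ by a single polynomial, using a perturbed determinant in the manner of Canny \cite{Canny}.

The ring $R[y,1/a][z]/(C_j:j\in J)$ is free of rank $N'$ over $R[y,1/a]$.
Let $X_j$ be the matrix of multiplication by $x_j$ in its monomial basis.
This is a Kronecker product of a companion matrix with identity matrices, and the entries of $aX_j$ are polynomials of degree at most $nr$.
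Take new variables $\lambda,t,v,\varepsilon$, write $\Lambda(z)=\sum_{j\in J}\lambda^jx_j$, and define
\[
\Phi=\det\Bigl(a^\delta\Bigl[\varepsilon\bigl(t-\Lambda(X)\bigr)+\sum_{i=1}^s v^if_i(y,X)\Bigr]\Bigr)\in R[y,\lambda,t,v,\varepsilon].
\]
Triangularizing the companion matrices shows that, whenever $a(\eta)\ne0$,
\begin{equation}\label{eq:product}
\Phi|_{y=\eta}=a(\eta)^{\delta N'}\prod_{\zeta\in\Gamma_\eta}\Bigl(\varepsilon\bigl(t-\Lambda(\zeta)\bigr)+\sum_{i=1}^sv^if_i(\eta,\zeta)\Bigr).
\end{equation}
In particular, $\Phi\ne0$.
Let $(\mu,\nu)$ be the lexicographically least pair such that $\varepsilon^\mu v^\nu$ has a nonzero coefficient in $\Phi$.
We define $H\in R[y,\lambda,t]$ to be this coefficient.

\begin{lemma}\label{lem:H}
The leading coefficient of $H$ in $t$ is a polynomial $b\in R[y]$.
Both $H$ and $ab$ have degree at most $D$.
If $a(\eta)b(\eta)\ne0$, then
\[
H(\eta,\lambda,t)=b(\eta)\prod_{\zeta\in\Gamma_\eta^0}\bigl(t-\Lambda(\zeta)\bigr).
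\]
\end{lemma}
\begin{proof}
A factor in \eqref{eq:product} is divisible by $\varepsilon$ exactly when $\zeta\in\Gamma^0_\eta$.
So the lowest nonzero coefficient of \eqref{eq:product} in $\varepsilon$ is $\prod_{\zeta\in\Gamma^0_\eta}(t-\Lambda(\zeta))$ times a polynomial in $v$ alone.

Apply this first to $\eta=y$, in an algebraic closure of the fraction field of $R[y]$.
It shows that the leading coefficient of $H$ in $t$ does not involve $\lambda$.
Next, let $\eta$ be any point with $a(\eta)b(\eta)\ne0$.
The coefficient of $\varepsilon^\mu$ in $\Phi$ stays nonzero at $\eta$, and all lower ones vanish identically.
Thus it is the lowest nonzero coefficient of \eqref{eq:product}, which gives the formula.

The entries of the matrix defining $\Phi$ have degree at most $\delta nr+\delta+n\le3\delta nr$ in $(y,\lambda,t)$.
So $\deg H\le3\delta nrN$, while $\deg a\le nr$.
\end{proof}

We write $H_I,a_I,b_I$ when the set $I$ matters.
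To relate these polynomials to solvability, we use two estimates for polynomials in $m\ge2$ variables.
The first follows from B\'ezout's inequality, and the second is the explicit Lang--Weil bound of Cafure and Matera; see \cite[Sections~2 and~5]{CM}.
\begin{enumerate}
\item[(E1)] Two coprime polynomials over $\overline{\F}_p$, of degrees $e_1$ and $e_2$, have at most $e_1e_2p^{m-2}$ common zeros in $\F_p^m$.
\item[(E2)] For an absolutely irreducible polynomial over $\F_p$ of degree $e$, the number of zeros in $\F_p^m$ differs from $p^{m-1}$ by at most $(e-1)(e-2)p^{m-3/2}+5e^{13/3}p^{m-2}$.
\end{enumerate}

\begin{lemma}\label{lem:criterion}
Let $R=\F_p$ and $p>20D^5$.
The system has a solution in $\F_p^n$ if and only if some $H_I$ has a factor in $\F_p[y,\lambda,t]$ that is absolutely irreducible and involves $t$.
\end{lemma}
\begin{proof}
Call a zero $(\eta,\lambda_0,t_0)\in\F_p^{k+2}$ of $H=H_I$ \emph{regular} if $a(\eta)b(\eta)\ne0$.

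$\Rightarrow$:
Take $I$ from Lemma~\ref{lem:many}.
The polynomial $ab$ vanishes at no more than $Dp^{k-1}$ points of $\F_p^I$.
Let $\eta$ be any other point with a nonempty thin fiber, and let $\zeta\in S_\eta$.
Lemma~\ref{lem:thin} gives $\zeta\in\Gamma_\eta^0$.
By Lemma~\ref{lem:H}, every $\lambda_0\in\F_p$ then yields a regular zero $(\eta,\lambda_0,\sum_j\lambda_0^j\zeta_j)$.
So there are at least $p^{k+1}/(2D^2)-Dp^k$ regular zeros.

A factor of $H$ that does not involve $t$ divides $b$.
Hence each regular zero lies on an $\F_p$-irreducible factor $G$ that involves $t$.
If $G$ is not absolutely irreducible, it splits into at least two distinct conjugate irreducible factors, and each of its rational zeros is a zero of all of them.
By (E1), it then has at most $(\deg G)^2p^k$ rational zeros.
If this held for every such $G$, we would get
\[
p^{k+1}/(2D^2)-Dp^k\le D^2p^k .
\]
This implies $p\le4D^4$, a contradiction.

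$\Leftarrow$:
Let $G$ be a factor of $H=H_I$ as in the statement.
By (E2), it has at least
\[
p^{k+1}-D^2p^{k+1/2}-5D^5p^k\ge p^{k+1}/2
\]
rational zeros.
Since $G$ involves $t$, it is coprime to $ab$, so by (E1) at most $D^2p^k$ of these zeros are not regular.

Fix $\eta$ with $a(\eta)b(\eta)\ne0$.
There are at most $nN^2$ values $\lambda_0$ at which $\Lambda$ agrees on two distinct points of $\Gamma_\eta^0$.
Each of them occurs with $\eta$ in at most $N$ zeros of $H$.
Over all $\eta$, this accounts for at most $nN^3p^k\le D^3p^k$ zeros.

As $p/2>D^2+D^3$, there remains a regular zero $(\eta,\lambda_0,t_0)$ for which $\lambda_0$ separates the distinct points of $\Gamma^0_\eta$.
By Lemma~\ref{lem:H}, we have $t_0=\sum_j\lambda_0^j\zeta_j$ for some $\zeta\in\Gamma^0_\eta$.
The Frobenius image of $\zeta$ lies in $\Gamma^0_\eta$ and satisfies the same equation, so it equals $\zeta$.
Therefore $(\eta,\zeta)$ is a solution in $\F_p^n$.
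\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:specified}]
We may assume $d\ge1$.
Replace the polynomials by a basis of their linear span, and answer yes if this basis is empty.
Now $s\le(d+1)^n$.
With $\delta=sd$, we have $D=(d+1)^{O(n^3)}$.
If $p\le20D^5$, try all points of $\F_p^n$.

Otherwise, compute annihilators by solving the linear systems from Lemma~\ref{lem:annihilator}, and compute each $\Phi$ by a division-free determinant algorithm \cite{Berkowitz}.
The polynomials involved have $O(n)$ variables and degree $D^{O(1)}$, so this takes $D^{O(n)}$ field operations.

A polynomial of degree at most $D$ in $m$ variables over $\F_q$ can be factored by a Las Vegas algorithm in expected time $D^{O(m)}(\log q)^{O(1)}$ \cite{GK}.
Factor every $H_I$ over $\F_p$.
An irreducible factor of degree $e$ is absolutely irreducible if and only if it stays irreducible over $\F_{p^e}$, because the number of its conjugate factors divides $e$.
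We test this by constructing $\F_{p^e}$ and factoring again.
Lemma~\ref{lem:criterion} then gives the answer.
After the first step, the expected time is $D^{O(n)}(\log p)^{O(1)}$.
\end{proof}

\section{The case where the primes are bounded}\label{sec:bounded}

The upper bound is now immediate.

\begin{proposition}\label{pro:bounded}
Bounded-prime solvability (Problem~\ref{pbm:bounded}) is in co-NEXPTIME.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:quadratic}, assume that $F$ is quadratic.
Guess $p<2^\ell$, check that it is prime \cite{AKS}, and run the algorithm of Theorem~\ref{thm:specified} with guessed random bits.
Accept if it reports that there is no solution.
The algorithm never errs, and one of its runs is no longer than its expected running time.
So the complement is accepted in nondeterministic time $2^{\|F\|^{O(1)}}\ell^{O(1)}$.
\end{proof}

For hardness we use succinct 3-SAT, which is NEXPTIME-complete \cite[Chapter~20]{Papadimitriou}.
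An instance is a Boolean circuit that describes a formula $\varphi$ whose variables and clauses are numbered $0,\ldots,2^m-1$.
Given the number of a clause, the circuit outputs three variables $v_1,v_2,v_3$ and three bits $e_1,e_2,e_3$.
An assignment $A\colon\{0,\ldots,2^m-1\}\to\{0,1\}$ \emph{violates} this clause if $A(v_i)=e_i$ for $i=1,2,3$.
The formula is satisfiable if some assignment violates no clause.

\subsection{Storing an assignment in a prime}

By Linnik's theorem \cite{Linnik}, there is an integer constant $L$ such that, for every $M\ge2$, each residue class coprime to $M$ contains a prime below $M^L$.
Let $h=L(m+3)$.
A \emph{code} of the variable $v$ is a prime $q<2^h$ with
\[
q\equiv4v+3\pmod{2^{m+2}}.
\]
This class splits into two odd classes modulo $2^{m+3}$, so every variable has at least two codes.
No prime is a code of two variables, and $2$ and $17$ are not codes.

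A prime $p\equiv3\pmod4$ will store the value $A(v)=e$ by making $(-1)^eq$ a square modulo $p$, for the codes $q$ of $v$.
The system will be solvable when $p$ has the wrong form or stores a violation.

Since primality is decidable in polynomial time, we can construct in polynomial time a circuit of AND and NOT gates with the following behavior.
Its inputs are the number of a clause and three $h$-bit integers $q_1,q_2,q_3$.
It outputs the bits $e_1,e_2,e_3$ of this clause, and a bit $o$ that equals $1$ exactly when each $q_i$ is a code of $v_i$.

The system $F_\varphi$ has one unknown for each input bit and each gate of this circuit.
It contains the equation $x^2=x$ for an input bit, $x=x'x''$ for an AND gate, and $x=1-x'$ for a NOT gate.
With five more unknowns $b,w,z_1,z_2,z_3$, it also contains
\begin{gather*}
b^2=b,\qquad b\,(w^2+1)(w^2-w-4)=0,\qquad(1-b)\,w=0,\\
(1-b)(1-o)=0,\qquad z_i^2=(1-b)(1-2e_i)\,q_i\quad(i=1,2,3).
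\end{gather*}
Here $q_i$ abbreviates the linear form given by its binary expansion.

In an integral domain, the solutions of the circuit equations are precisely the evaluations of the circuit, and $b\in\{0,1\}$.
So $F_\varphi$ has finitely many solutions in any field.
The cases $b=1$ and $b=0$ show that it is solvable in an integral domain $T$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] The polynomial $(w^2+1)(w^2-w-4)$ has a root in $T$.
\item[(ii)] For some clause, and some codes $q_1,q_2,q_3$ of its variables, the three elements $(-1)^{e_i}q_i$ are squares in $T$.
\end{enumerate}

\subsection{Correctness of the reduction}

We write $\Z_p$ and $\Q_p$ for the $p$-adic integers and the $p$-adic numbers.

\begin{lemma}\label{lem:unsat}
If $\varphi$ is unsatisfiable, then $F_\varphi$ is solvable in $\mathbb{R}$ and in $\Z_p$ for every prime $p$.
\end{lemma}
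\begin{proof}
The polynomial $w^2-w-4$ has real roots, and by Hensel's lemma it has roots in $\Z_2$.
If $p\equiv1\pmod4$, then $w^2+1$ has a root in $\Z_p$.
In these cases (i) holds.

Let $p\equiv3\pmod4$.
For every variable $v$, choose a code $q(v)\ne p$.
Exactly one of $q(v)$ and $-q(v)$ is a square in $\Z_p$.
Define $A(v)$ so that $(-1)^{A(v)}q(v)$ is this square.
The assignment $A$ violates some clause, and this clause with the chosen codes satisfies (ii).
\end{proof}

\begin{lemma}\label{lem:sat}
If $\varphi$ is satisfiable, then there are infinitely many primes $p$ such that $F_\varphi$ is solvable neither in $\F_p$ nor in $\Q_p$.
One of them is below $2^\ell$, where $\ell=L(7+h2^h)$.
\end{lemma}
\begin{proof}
Let $A$ be a satisfying assignment.
In terms of Legendre symbols, we require
\[
p\equiv3\pmod4,\qquad\Bigl(\frac{17}{p}\Bigr)=-1,\qquad\Bigl(\frac{q}{p}\Bigr)=(-1)^{A(v)}
\]
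for every variable $v$ and every code $q$ of $v$.
Given the first condition, quadratic reciprocity lets us enforce each of the others by prescribing a nonzero residue of $p$ modulo $17$ or modulo $q$.
The Chinese remainder theorem combines these residues into one class coprime to
\[
M=68\prod_{q\text{ a code}}q<2^{7+h2^h}.
\]
This class contains infinitely many primes by Dirichlet's theorem, and one below $M^L$ by Linnik's theorem.

Let $p$ be such a prime, and let $T$ be $\F_p$ or $\Q_p$.
Neither $-1$ nor $17$ is a square in $T$.
Since $17$ is the discriminant of $w^2-w-4$, condition (i) fails.
For a code $q$ of $v$, the element $(-1)^eq$ is a square in $T$ only if $e=A(v)$.
So (ii) would give a clause violated by $A$, and it fails as well.
\end{proof}

\begin{theorem}\label{thm:bounded}
Bounded-prime solvability (Problem~\ref{pbm:bounded}) is co-NEXPTIME-complete.
\end{theorem}
\begin{proof}
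The system $F_\varphi$ and the binary expansion of $\ell$ are computable in polynomial time.
A solution in $\Z_p$ reduces to one in $\F_p$.
By Lemmas~\ref{lem:unsat} and~\ref{lem:sat}, the pair $(F_\varphi,\ell)$ is therefore a positive instance exactly when $\varphi$ is unsatisfiable.
Membership is Proposition~\ref{pro:bounded}.
\end{proof}

\section{The case where the primes are unrestricted}\label{sec:all}

It remains to bound the minimal obstruction.
In this section, \emph{exponential} means at most $2^{\|F\|^{O(1)}}$, and \emph{doubly exponential} means at most $2^{2^{\|F\|^{O(1)}}}$.
All implied constants are absolute.

\subsection{An upper bound on the minimal obstruction}

We need Kaltofen's effective version of Noether's irreducibility theorem \cite[Theorem~7]{Kaltofen}.
For $e,m\ge2$, there are integer polynomials, called \emph{Noether forms}, in the coefficients of an $m$-variate polynomial $G$ of degree at most $e$, with the following property.
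Over any field, they all vanish at $G$ if and only if $\deg G<e$ or $G$ is not absolutely irreducible.
Their degrees and the logarithms of their $1$-norms are at most $(em)^{O(1)}$.

\begin{lemma}\label{lem:frobenius}
There is an absolute integer constant $c$ such that the following holds for every system $F$ over $\Z$, with $B=2^{2^{\|F\|^c}}$.
There is a Galois extension $K/\Q$ of degree at most $B$ in which every prime $p>B$ is unramified, and whether such a prime is an obstruction depends only on its Frobenius class in $\Gal(K/\Q)$.
\end{lemma}
\begin{proof}
Make $F$ quadratic and discard its zero polynomials.
We may assume that a polynomial and a variable remain, since otherwise $K=\Q$ works.
Carry out the construction of Section~\ref{sec:specified} over $\Z$ with $\delta=2s$.
Then $D$ is exponential.
The linear systems in Lemma~\ref{lem:annihilator} have exponential dimensions and entries of exponential bit length.
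By Cramer's rule, we can choose annihilators whose coefficients have exponential bit length.
Expanding the determinants $\Phi$ gives the same bound for all $a_I$, $b_I$, and $H_I$.

Suppose that $p$ exceeds $20D^5$ and the absolute values of the coefficients of $f$ and of every $a_Ib_I$.
Modulo $p$, the identities $f^{r+1}P(x^u/f)=0$ persist.
The chosen top coefficients stay nonzero and keep their degrees in $x_j$, and the pairs $(\mu,\nu)$ do not change.
So the reductions of the $H_I$ are a valid outcome of the construction over $\F_p$, and Lemma~\ref{lem:criterion} applies to them.

Over $\overline{\Q}$, factor $H_I=\gamma_I\prod_iG_{I,i}$, where each $G_{I,i}$ is irreducible with lexicographically leading coefficient $1$.
Then $\gamma_I$ is a nonzero integer.
Let $\mathcal{G}$ be the set of all the polynomials $\gamma_IG_{I,i}$.
This set is stable under Galois conjugation, and each member has at most $D$ conjugates.

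We bound the coefficients of these polynomials by standard facts on heights \cite[Section~1.6]{BG}.
At a finite place, the Gauss norm is multiplicative, and it is at least $1$ on each $G_{I,i}$.
So the Gauss norm of $\gamma_IG_{I,i}$ is at most that of $H_I$, and its coefficients are algebraic integers.
The Mahler measure is also multiplicative and at least $1$ on each $G_{I,i}$.
As there are at most $n+1$ variables, every coefficient of $\gamma_IG_{I,i}$ has absolute value at most $2^{(n+1)D}\|H_I\|_1$ in every complex embedding.

Let $\Theta$ consist of $0$ and all coefficients of the members of $\mathcal{G}$, and let
\[
g(X)=\prod_{\theta\in\Theta}(X-\theta).
\]
This is a squarefree monic integer polynomial, of exponential degree and with coefficients of exponential bit length.
Let $K$ be its splitting field.
Both $[K:\Q]\le(\deg g)!$ and $|\disc g|$ are doubly exponential.

For each $G\in\mathcal{G}$ of degree at least $2$, choose a Noether form for this degree that does not vanish at $G$.
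Its value is an algebraic integer of degree at most $D$, all of whose conjugates are doubly exponential in absolute value.
The product of these conjugates is a nonzero integer $n_G$, and $|n_G|$ is doubly exponential.
Choose $c$ so that $B$ exceeds $[K:\Q]$, $|\disc g|$, every $|n_G|$, and the lower bounds on $p$ imposed above.

Let $p>B$.
As $p\nmid\disc g$, the prime $p$ is unramified in $K$.
Let $\mathfrak{p}$ be a prime of $K$ above $p$, and let $\sigma$ be its Frobenius element.
Reduction modulo $\mathfrak{p}$ is injective on $\Theta$.
In particular, it preserves the set of monomials of each $G\in\mathcal{G}$.
The reduction $\overline{G}$ is absolutely irreducible, either because it is linear or because $p\nmid n_G$.
Hence the polynomials $\overline{G}$ are, up to scalars, the irreducible factors of the reductions of the $H_I$ over $\overline{\F}_p$.

The leading coefficient of $\overline{G}$ lies in $\F_p$.
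So $\overline{G}$ is proportional to a polynomial over $\F_p$ if and only if its coefficients are fixed by $\xi\mapsto\xi^p$.
By injectivity on $\Theta$, this happens if and only if $\sigma(G)=G$.
By Lemma~\ref{lem:criterion}, the system is thus solvable modulo $p$ exactly when $\sigma$ fixes a member of $\mathcal{G}$ that involves $t$.
This condition is invariant under conjugation of $\sigma$.
\end{proof}

We recall three facts about a Galois extension $E\ne\Q$ of $\Q$, with degree $n_E$ and absolute discriminant $d_E$.
First, by \cite[Proposition~6]{Serre},
\begin{equation}\label{eq:disc}
\log d_E\le n_E\Bigl(\log n_E+\sum_{p\text{ ramified in }E}\log p\Bigr).
\end{equation}
Second, every conjugacy class of $\Gal(E/\Q)$ is the Frobenius class of an unramified prime $p\le d_E^{O(1)}$ \cite[Theorem~1.1]{LMO}.
Third, under GRH this prime can be taken to be $O((\log d_E)^3)$ \cite[Corollary~1.2]{LO}.

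\begin{theorem}\label{thm:obstruction}
Let $B$ be as in Lemma~\ref{lem:frobenius}.
If $F$ has an obstruction larger than $B$, then it has infinitely many, and the least obstruction larger than $B$ has doubly exponential bit length.
Under GRH, this bit length is exponential.
Consequently, the same bounds hold for the minimal obstruction whenever it exists.
\end{theorem}
\begin{proof}
Let $\sigma\in\Gal(K/\Q)$ be a Frobenius element of an obstruction larger than $B$.
By Lemma~\ref{lem:frobenius}, every prime larger than $B$ in the class of $\sigma$ is an obstruction.
The Chebotarev theorem gives infinitely many such primes.

Let $\Pi$ be the product of all primes up to $B$, and let $E=K(\sqrt{\Pi})$.
The primes that ramify in $E$ are exactly those up to $B$, and $n_E\le2B$.
So \eqref{eq:disc} gives $\log d_E\le B^{O(1)}$.
Extend $\sigma$ to $E$, and take the least prime $p$ that is unramified in $E$ and belongs to the class of this extension.
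Then $p>B$, and $p$ is an obstruction.
We have $\log p\le B^{O(1)}$ in any case, and $p\le B^{O(1)}$ under GRH.
\end{proof}

\subsection{A system with a large minimal obstruction}

Under GRH, a doubly exponential bound cannot be avoided.

\begin{proposition}
Assume GRH.
The system
\[
b_i^2=b_i\quad(0\le i<m),\qquad z^2+1+\sum_{i=0}^{m-1}2^ib_i=0
\]
has an obstruction, and its minimal obstruction is $2^{\Omega(2^{m/2})}$.
\end{proposition}
\begin{proof}
A prime $p$ is an obstruction if and only if none of $-1,-2,\ldots,-2^m$ is a square modulo $p$.
Equivalently, $p\equiv3\pmod4$ and $1,2,\ldots,2^m$ are all nonzero squares modulo $p$.
By quadratic reciprocity, this holds for every prime congruent to $-1$ modulo $8\cdot(2^m)!$.
Under GRH, the least quadratic nonresidue modulo $p$ is $O(\log^2p)$ \cite{Ankeny}.
So every obstruction satisfies $2^m=O(\log^2p)$.
\end{proof}

\subsection{The complexity of Ax's problem}

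We can now put the two bounds together.

\begin{theorem}\label{thm:main}
All-prime solvability (Problem~\ref{pbm:all}) is co-NEXPTIME-hard, even for quadratic systems with finitely many complex solutions.
It belongs to co-2NEXPTIME, and under GRH it is co-NEXPTIME-complete.
The same statements hold for solvability modulo all but finitely many primes.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:unsat} and~\ref{lem:sat}, the system $F_\varphi$ has no obstruction if $\varphi$ is unsatisfiable, and it has infinitely many otherwise.
Lemma~\ref{lem:quadratic} makes it quadratic and keeps its set of complex solutions finite.
This proves hardness for both problems.

To accept the complement of Problem~\ref{pbm:all}, guess an obstruction within the bound of Theorem~\ref{thm:obstruction}, and verify it as in Proposition~\ref{pro:bounded}.
This takes doubly exponential time in general and exponential time under GRH.
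For the second problem, require in addition that the guessed prime exceed $B$.
By Theorem~\ref{thm:obstruction}, such an obstruction exists if and only if there are infinitely many obstructions.
\end{proof}

\begin{corollary}
The set of existential sentences in the language of rings that hold in all finite fields is co-NEXPTIME-hard, and under GRH it is co-NEXPTIME-complete.
\end{corollary}
\begin{proof}
Existential sentences are preserved by field extensions, so only prime fields matter.
The solvability of a quadratic system is expressed by an existential sentence of polynomial length.

Conversely, given a sentence, push its negations to the atoms.
For each literal, introduce an unknown $b$ with $b^2=b$.
Add the equation $bt=0$ if the literal is $t=0$, and $b(tu-1)=0$, with a fresh $u$, if it is $t\ne0$.
Finally, use gate equations to require that the resulting monotone formula in the bits $b$ have value $1$.
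In every field, this system is solvable exactly when the sentence holds.
\end{proof}

We have not been able to remove GRH from the matching upper bound.
It would suffice to certify in exponential time that some element of $\Gal(K/\Q)$ moves every member of $\mathcal{G}$ that involves $t$.

\begin{openquestion}
Can all-prime solvability be placed in co-NEXPTIME without assuming GRH?
\end{openquestion}

\section{The case where the modulus may be composite}\label{sec:composite}

\begin{theorem}
Each of the following properties of a quadratic system over $\Z$ is co-NEXPTIME-hard to decide:
\begin{enumerate}
\item It is solvable modulo every positive integer.
\item It is solvable in $\mathbb{R}$ and in $\Q_p$ for every prime $p$.
\end{enumerate}
In particular, neither these problems nor Problem~\ref{pbm:all} belong to co-NP, and none of them is solvable in polynomial time.
\end{theorem}
\begin{proof}
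If $\varphi$ is unsatisfiable, then $F_\varphi$ has both properties, by Lemma~\ref{lem:unsat} and the Chinese remainder theorem.
If $\varphi$ is satisfiable, then $F_\varphi$ has neither, by Lemma~\ref{lem:sat}.
Lemma~\ref{lem:quadratic} again reduces the degree.
The last statement holds because $\mathrm{NP}\ne\mathrm{NEXPTIME}$, by the nondeterministic time hierarchy theorem.
\end{proof}

The method of Section~\ref{sec:specified} says nothing about lifting singular solutions from $\F_p$ to $\Z_p$, so we have no matching upper bound in this case.

\begin{openquestion}
Is solvability modulo every positive integer in co-NEXPTIME, at least under GRH?
\end{openquestion}

\end{document}
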